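\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Almost Invariant Sets, Cubings and Cohomological Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kropholler Conjecture, now a theorem, obtains a tree from an $H$-almost invariant subset $A$ of a finitely generated group $G$ when $AH=A$. Its homological form is extended here to higher dimensions. Under a much weaker condition on $A$, the relative rational cohomological dimension of $G$ exceeds that of $H$ by at most one. A higher dimensional Almost Stability Theorem is also obtained. An example shows that the condition on $A$ cannot be omitted.
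\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a group and $H$ a subgroup. For subsets $A,B$ of $G$ write $A+B$ for the symmetric difference and $A^*$ for $G-A$. A subset is {\it $H$-finite} if it lies in $HF$ for some finite set $F$. In this paper an {\it $H$-almost invariant set} is a set $A=HA$, other than $\emptyset$ and $G$, such that $A+Ag$ is $H$-finite for all $g\in G$. It is {\it proper} if neither $A$ nor $A^*$ is $H$-finite. Given such a set, put
$$K=\{g\in G \mid Ag=A\},\qquad M=\{B\subseteq G \mid HB=B,\ A+B \text{ is $H$-finite}\}.$$
The group $G$ acts on $M$ by $g\cdot B=Bg^{-1}$. A subgroup is called {\it elliptic} if it fixes an element of $M$. Thus $A$ is proper exactly when $G$ is not elliptic.

There are two situations in which $A$ is known to give a tree. The first is covered by the Almost Stability Theorem, which contains Stallings' Theorem \cite{St}.

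\begin{theo}[Dicks and Dunwoody \cite{DD}]\label{AST}
If $H$ is finite, then $M$ is the vertex set of a $G$-tree with finite edge stabilisers.
\end{theo}

The second was the subject of a conjecture made by Kropholler in 1988.

\begin{theo}[Petrosyan \cite{P2}]\label{KC}
If $G$ is finitely generated, $A$ is proper and $AH=A$, then $G$ splits over a subgroup commensurable with a finite intersection of conjugates of $H$, and $H$ fixes a vertex of the Bass--Serre tree.
\end{theo}

Earlier cases are in \cite{K,DR,N,HT,P1}. In \cite{D1} Dunwoody gave an argument for the conjecture when $G$ is finitely generated over $H$, and used it to study the $G$-set $M$. That argument has a gap, which is discussed in \cite{D2}.

In both theorems $H$ is elliptic, and without this there need be no tree. The $(2,3,7)$ triangle group has a proper almost invariant set over an infinite cyclic subgroup, and does not split. However, in this example $H$ acts properly on a line and $G$ on a plane. This suggests that the two theorems are the lowest case of a general statement: {\it the dimension of $G$ exceeds that of $H$ by at most one}, where elliptic subgroups count as points. We prove a homological version of this under a condition much weaker than $AH=A$, and we show that it is false with no condition at all.

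For a coset $e=gH$ put $A_e=gA$. Distinct cosets $e,f$ {\it cross} if neither $A_e$ nor $A_e^*$ is a proper subset of $A_f$ or of $A_f^*$. We say that $f$ {\it splits} $e$ if the coset $e$ meets both $A_f$ and $A_f^*$.

\begin{defi}
The set $A$ is {\it sparse} if, for some $t\geq 1$, there do not exist $2t$ pairwise crossing cosets $e_1,\dots ,e_t,f_1,\dots ,f_t$ such that every $f_i$ splits every $e_j$.
\end{defi}

Kropholler's condition $AH=A$ says that no coset splits any coset, so it makes $A$ sparse with $t=1$. The set $A$ is also sparse if there is a bound on the number of pairwise crossing cosets, that is, if the Sageev cubing \cite{Sa} is finite dimensional. We will use the following hypothesis.

\begin{itemize}
\item[$(*)$] Either $A$ is sparse and $G$ is generated by $K$ and a finite set, or the Sageev cubing of $A$ is finite dimensional.
\end{itemize}

For a $G$-set $W$ let $IW$ be the kernel of the augmentation $\Z W\rightarrow \Z$. If $W$ is the vertex set of an oriented $G$-tree, then $IW$ is the permutation module on the edges. This is the property of trees that survives.

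\begin{theo}\label{main}
Suppose that $(*)$ holds. There is a finite sequence of $\Z G$-modules
$$0=I_0\subseteq I_1\subseteq \dots \subseteq I_r=IM$$
in which each $I_{k+1}/I_k$ is a permutation module whose point stabilisers are conjugates of $H$-finite subgroups. Each inclusion splits over every elliptic subgroup. If $H$ is elliptic, in particular if $AH=A$, then $IM$ is itself such a permutation module.
\end{theo}

Let $R$ be a non-zero commutative ring. For $L\leq G$ we write $\cd_{R,M}L$ for the cohomological dimension of $L$ over $R$ relative to its elliptic subgroups. The definition is recalled in Section 4. This number is $0$ exactly when $L$ is elliptic, and it is the usual dimension $\cd_RL$ when $L$ acts freely on $M$.

\begin{theo}\label{dim}
Suppose that $(*)$ holds.
\begin{itemize}
\item[(i)] If $\cd_{R,M}L\leq n$ for every $H$-finite subgroup $L$, then $\cd_{R,M}G\leq n+1$. Over the rationals,
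$$\cd_{\Q,M}H\ \leq\ \cd_{\Q,M}G\ \leq\ \cd_{\Q,M}H+1 .$$
\item[(ii)] $\cd_RG\leq \max \{\, \sup_{B\in M}\cd_RG_B,\ \cd_RH+1\,\}$.
\item[(iii)] If $G$ is torsion free and $\cd_\Z H\leq n$, where $n\geq 2$, then $M$ is the vertex set of a contractible $G$-CW-complex of dimension at most $n+1$ in which the cells of positive dimension are permuted freely.
\end{itemize}
\end{theo}

The situation of the Kropholler Conjecture is the case $n=0$ of (i). Part (ii) is the bound one would have if $G$ acted on a tree with elliptic vertex groups and edge group $H$. Part (iii) is a higher dimensional form of Theorem \ref{AST}, and its complex has no fixed point if $A$ is proper. The dimension of the cubing, which may be infinite, does not appear in any of the bounds.

One can replace $(*)$ in (ii) by a finiteness condition on $G$.

\begin{theo}\label{FP}
If $G$ is of type $FP$ over $R$, then the inequality {\rm (ii)} holds for every subgroup $H$ and every $H$-almost invariant set $A$.
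\end{theo}

It is not enough to assume that $G$ is finitely generated and of finite dimension.

\begin{theo}\label{example}
For each $k\in \{3,4,\dots ,\infty \}$ there is a finitely generated group $G$, with a locally finite subgroup $H$ and a proper $H$-almost invariant set, such that every elliptic subgroup is finite and $k\leq \cd_\Q G\leq k+1$. For these groups the conclusion of Theorem \ref{main} fails, {\rm (i)} fails over $\Z$ and over $\Q$ with $n=1$, and {\rm (ii)} fails over $\Q$.
\end{theo}

The methods are homological, and they neither use nor reprove the splitting in Theorem \ref{KC}. The examples in Theorem \ref{example} have torsion. I do not know whether $(*)$ is needed in (iii), or whether (iii) holds for $n=1$.

In Section 2 we study the augmentation module of a cubing. The starting point is the dual of the degree filtration introduced by Varchenko and Gelfand \cite{VG} for hyperplane arrangements (see also \cite{DPW}). In infinite dimensions this filtration descends for ever and gives no bound. The main step is to replace it by a finite one, using base points chosen by a majority vote. In Section 3 we show that the vote behaves well when $A$ is sparse, and deduce Theorem \ref{main}. The other three theorems are proved in Section 4.

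\section{Cubings and Augmentation Modules}

\subsection{Cubes and Cliques}

A {\it cubing} is a CAT(0) cube complex, of finite or infinite dimension. Let $X$ be a cubing with vertex set $V$ and set of hyperplanes $E$. Each hyperplane divides $V$ into two halfspaces. We suppose that these are labelled $0$ and $1$, and that $G$ acts on $X$ preserving the labels. Any action can be given such a labelling after a cubical subdivision. Write $v(e)$ for the label of the halfspace of $e$ containing $v$.

A hyperplane {\it splits} a set of vertices if both its halfspaces meet the set. A {\it clique} is a finite set of pairwise crossing hyperplanes, and $\Sigma$ denotes the set of non-empty cliques. A {\it $\sigma$-cube} is a cube whose set of hyperplanes is $\sigma$. Distances and convexity refer to the $1$-skeleton. We use the following standard facts (see \cite{Sa,R}, and \cite[Corollary 7.G.4]{C} for the last, which is due to Gerasimov).

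\begin{itemize}
\item[(C1)] A geodesic from $u$ to $v$ crosses just the hyperplanes separating $u$ and $v$, once each. Halfspaces are convex, so a hyperplane that splits the convex hull of a set splits the set.
\item[(C2)] If $U$ is non-empty and convex, then each vertex $u$ has a unique nearest vertex in $U$, its {\it gate}. A hyperplane separates $u$ from its gate if and only if it separates $u$ from all of $U$.
\item[(C3)] If $\sigma$ is a clique, the $\sigma$-cubes are disjoint and their vertices form a non-empty convex set $N_\sigma$. A hyperplane $f\notin \sigma$ splits $N_\sigma$ if and only if $\sigma \cup \{f\}$ is a clique.
\item[(C4)] A subgroup with a bounded orbit preserves a cube. It therefore fixes a vertex, namely the vertex of that cube labelled $0$ by all the hyperplanes of the cube.
\end{itemize}

Let $Q(\sigma ,u)$ be the $\sigma$-cube containing the gate of $u$ in $N_\sigma$. Summing over its vertices, put
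$$c(\sigma ,u)=\sum_{w\in Q(\sigma ,u)}\Big( \prod_{e\in \sigma}(2w(e)-1)\Big)\, w\ \in\ \Z V .$$
Then $c(\emptyset ,u)=u$, and $c(\sigma ,u)\in IV$ for $\sigma \in \Sigma$. Also $gc(\sigma ,u)=c(g\sigma ,gu)$.

\begin{lemma}\label{move}
For any clique $\sigma$ and vertices $u,u'$, the difference $c(\sigma ,u')-c(\sigma ,u)$ is a finite sum of terms $\pm c(\sigma \cup \{f\},w)$. In each term $f\notin \sigma$ separates $u$ from $u'$, the set $\sigma \cup \{f\}$ is a clique, and $w$ lies on a geodesic from $u$ to $u'$.
\end{lemma}

\begin{proof}
It is enough to treat the case when $u,u'$ are adjacent across a hyperplane $f$, with $u'(f)=1$. Say that a hyperplane not in $\sigma$ {\it extends} $\sigma$ if it forms a clique with $\sigma$. By (C2) and (C3), $Q(\sigma ,u)$ is on the same side as $u$ of each hyperplane that extends $\sigma$. All the $\sigma$-cubes are on one side of any other hyperplane outside $\sigma$. So $Q(\sigma ,u)$ is the only $\sigma$-cube that agrees with $u$ on the hyperplanes extending $\sigma$.

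If $f$ does not extend $\sigma$, it follows that $Q(\sigma ,u)=Q(\sigma ,u')$. If it does, then these two cubes differ only on $f$, and so they are opposite faces of a $(\sigma \cup \{f\})$-cube. This cube agrees with $u$ on every hyperplane extending $\sigma \cup \{f\}$, so it is $Q(\sigma \cup \{f\},u)$. Hence $c(\sigma ,u')-c(\sigma ,u)=c(\sigma \cup \{f\},u)$.
\end{proof}

For a finite set $\tau \subseteq E$ define a linear map $x_\tau :\Z V\rightarrow \Z$ by $x_\tau (v)=\prod_{e\in \tau}v(e)$. Summing over one coordinate of the cube at a time gives
\begin{equation}\label{tri}
x_\sigma (c(\sigma ,u))=1,\qquad x_\tau (c(\sigma ,u))=0\ \text{ if }\sigma \not\subseteq \tau .
\end{equation}
It follows that, whichever vertices $u_\sigma$ are chosen, the elements $c(\sigma ,u_\sigma )$ are linearly independent. Indeed, if $\sigma$ is minimal among the cliques occurring in a linear combination, then $x_\sigma$ picks out its coefficient.

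Let $F_j$ be the span of all the $c(\sigma ,u)$ with $|\sigma |\geq j$.

\begin{prop}\label{degree}
We have $F_0=\Z V$ and $F_1=IV$, and $F_j/F_{j+1}$ is the permutation module on the cliques of size $j$. For any vertex $o$, the $c(\sigma ,o)$ with $|\sigma |\leq j$ form a basis of $\Z V/F_{j+1}$.
\end{prop}

\begin{proof}
By Lemma \ref{move} the class of $c(\sigma ,u)$ modulo $F_{|\sigma |+1}$ does not depend on $u$. By (\ref{tri}) the maps $x_\tau$ with $|\tau |\leq j$ vanish on $F_{j+1}$, so the argument just given shows that the $c(\sigma ,o)$ with $|\sigma |\leq j$ are independent modulo $F_{j+1}$. All the statements follow.
\end{proof}

If $X$ is finite dimensional, then $F_j=0$ for large $j$, and we have a finite filtration of $IV$ with permutation modules as quotients.

\subsection{Majorities}

Lemma \ref{move} says that moving a cube to a preferred position creates cubes of one higher dimension. These have to be moved in their turn. To make the process stop we choose preferred positions that change very slowly as the clique grows.

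Suppose that each hyperplane $e$ is given a non-empty set $X_e\subseteq V$, with $gX_e=X_{ge}$. A hyperplane $f$ is {\it disputed} by $\sigma \in \Sigma$ if each halfspace of $f$ meets $X_e$ for at least $|\sigma |/4$ of the $e\in \sigma$.

\begin{defi}
The action is {\it tame} if there are such sets $X_e$, and integers $m,C\geq 1$, with the following property. Whenever $\sigma \subseteq \tau$ are cliques and $|\sigma |\geq m$, at most $C$ members of $\tau$ are disputed by $\sigma$.
\end{defi}

An action on a finite dimensional cubing is tame, since we can take $X_e=V$ and $m>\dim X$. For the rest of this section assume that the action is tame.

For $\sigma \in \Sigma$ let $U_\sigma$ be the set of vertices $v$ such that every halfspace containing $v$ meets $X_e$ for at least $|\sigma |/2$ of the $e\in \sigma$. Clearly $gU_\sigma =U_{g\sigma}$. The next lemma is the majority rule for median graphs \cite{BB}.

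\begin{lemma}
The set $U_\sigma$ is convex and non-empty.
\end{lemma}

\begin{proof}
Its complement is a union of halfspaces, so it is convex. Choose $y_e\in X_e$, and choose $v$ to minimise $\sum_{e\in \sigma}d(v,y_e)$. Suppose that a halfspace $Y$ not containing $v$ contains $y_e$ for more than half of the $e\in \sigma$. The first edge of a geodesic from $v$ to its gate in $Y$ crosses a hyperplane separating $v$ from all of $Y$. Moving along this edge reduces the sum, which is a contradiction. Thus $v\in U_\sigma$.
\end{proof}

Let $\sigma$ be a clique with $|\sigma |\geq m$ and let $w\in V$. A {\it $w$-chain from $\sigma$} of length $\ell$ is a sequence of cliques $\sigma =\sigma_0\subset \sigma_1\subset \dots \subset \sigma_\ell$ in which $\sigma_{i+1}=\sigma_i\cup \{f_i\}$, where $f_i\notin \sigma_i$ splits
$$\{w\}\cup U_{\sigma_0}\cup \dots \cup U_{\sigma_i}.$$
For $w\in U_\sigma$ this does not depend on $w$, and we speak simply of a {\it chain}.

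\begin{lemma}\label{short}
The length $\ell$ of a $w$-chain from $\sigma$ satisfies
$$\ell \leq d(w,U_\sigma )+C\lceil \log_2(\ell +1)\rceil .$$
In particular $\ell$ is bounded in terms of $C$ and $d(w,U_\sigma )$.
\end{lemma}

\begin{proof}
Put $p=\lceil \log_2(\ell +1)\rceil$ and $i(s)=\min \{2^s-1,\ell \}$, so that $i(0)=0$ and $i(p)=\ell$. Let $Z_0$ consist of $w$ and its gate in $U_\sigma$. For $1\leq s\leq p$ let $Z_s$ be the union of the $U_{\sigma_i}$ with $i(s-1)\leq i\leq i(s)$. Consecutive sets in the list $Z_0,\dots ,Z_p$ intersect. Each $f_i$ splits their union, and therefore splits one of them.

Just $d(w,U_\sigma )$ hyperplanes split $Z_0$. Let $1\leq s\leq p$. If $i(s-1)\leq i\leq i(s)$, then $\sigma_i\subseteq \sigma_{i(s)}$ and
$$2|\sigma_i|\geq 2(|\sigma |+2^{s-1}-1)\geq |\sigma |+2^s-1\geq |\sigma_{i(s)}| .$$
So a halfspace that meets $Z_s$ meets $X_e$ for at least a quarter of the $e\in \sigma_{i(s)}$. Thus a hyperplane that splits $Z_s$ is disputed by $\sigma_{i(s)}$, and there are at most $C$ such hyperplanes in $\sigma_\ell$. Since $f_0,\dots ,f_{\ell -1}$ are distinct members of $\sigma_\ell$, the lemma follows.
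\end{proof}

Let $h_0$ be a bound for the lengths of all chains. We define the {\it height} $h(\sigma )$ of $\sigma \in \Sigma$. If $|\sigma |\geq m$ it is the greatest length of a chain from $\sigma$. If $|\sigma |<m$ it is $h_0+m-|\sigma |$. The function $h$ is $G$-invariant and less than $h_0+m$.

A chain from $\sigma$ to $\tau$, followed by a chain from $\tau$, is a chain from $\sigma$. So $h(\tau )<h(\sigma )$ if $\tau$ ends a chain of positive length from $\sigma$. The same inequality holds if $|\sigma |<m$ and $\tau$ properly contains $\sigma$.

\begin{lemma}\label{basis}
Choose $u_\sigma \in U_\sigma$ for each $\sigma \in \Sigma$, and put $b_\sigma =c(\sigma ,u_\sigma )$. The $b_\sigma$ form a basis of $IV$. If $w\in U_\sigma$, then $c(\sigma ,w)-b_\sigma$ is a linear combination of elements $b_\tau$ with $h(\tau )<h(\sigma )$.
\end{lemma}

\begin{proof}
First let $|\sigma |\geq m$ and let $w$ be any vertex. Say that a pair $(\tau ,w')$ is {\it at stage $\ell$} if there is a $w$-chain $\sigma =\sigma_0\subset \dots \subset \sigma_\ell =\tau$ such that $w'$ is in the convex hull of $\{w\}\cup U_{\sigma_0}\cup \dots \cup U_{\sigma_\ell}$. This hull contains every geodesic from $w'$ to $u_\tau$. So by Lemma \ref{move} and (C1), $c(\tau ,w')-b_\tau$ is a finite sum of terms $\pm c(\tau ',w'')$ with $(\tau ',w'')$ at stage $\ell +1$.

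Start with $(\sigma ,w)$, which is at stage $0$, and substitute repeatedly. By Lemma \ref{short} there are no pairs at stage $\ell$ once $\ell$ is large. Hence $c(\sigma ,w)-b_\sigma$ is a combination of elements $b_\tau$, where $\tau$ ends a $w$-chain of positive length from $\sigma$. Each such $\tau$ properly contains $\sigma$, and if $w\in U_\sigma$ then $h(\tau )<h(\sigma )$.

Now let $|\sigma |<m$. By Lemma \ref{move} and downward induction on $|\sigma |$, each $c(\sigma ,w)-b_\sigma$ is a combination of elements $b_\tau$ with $\tau$ properly containing $\sigma$. These have $h(\tau )<h(\sigma )$.

Thus the $b_\sigma$ span $F_1=IV$. We have already seen that they are independent.
\end{proof}

\begin{theo}\label{tame}
Let $G$ have a tame action on a cubing with vertex set $V$. There is a finite sequence of $\Z G$-modules $0=I_0\subseteq \dots \subseteq I_r=IV$, and a partition of $\Sigma$ into $G$-sets $\Sigma_k$, such that $I_{k+1}/I_k\cong \Z \Sigma_k$. Each inclusion splits over every vertex stabiliser. If every hyperplane stabiliser fixes a vertex, then $IV\cong \Z \Sigma$.
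\end{theo}

\begin{proof}
Let $\Sigma_k$ be the set of cliques of height $k$. Let $I_k$ be the span of all the $c(\sigma ,w)$ with $h(\sigma )<k$ and $w\in U_\sigma$. This is a $\Z G$-submodule. By Lemma \ref{basis}, for every choice of the $u_\sigma$ it has basis $\{b_\sigma \mid h(\sigma )<k\}$. Thus $I_r=IV$ for $r=h_0+m$. For $\sigma \in \Sigma_k$ we have $gb_\sigma =c(g\sigma ,gu_\sigma )\equiv b_{g\sigma}$ modulo $I_k$, so $I_{k+1}/I_k\cong \Z \Sigma_k$.

Given $v\in V$, take $u_\sigma$ to be the gate of $v$ in $U_\sigma$. Then $G_v$ permutes the basis $\{b_\sigma \}$, and so the inclusions split over $G_v$.

Suppose that every hyperplane stabiliser fixes a vertex. The stabiliser $G_\sigma$ of a clique $\sigma \in \Sigma$ has a subgroup of finite index fixing a hyperplane. It therefore has a finite orbit in $V$, and by (C4) it fixes a vertex. It also fixes the gate of that vertex in $U_\sigma$. So the $u_\sigma$ can be chosen with $gu_\sigma =u_{g\sigma}$ for all $g\in G$, and then $G$ permutes the basis.
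\end{proof}

\section{Almost Invariant Sets}

\subsection{The Sageev Cubing}

Let $A,K,M$ be as in the Introduction, and put $E=G/H$. We identify $B\in M$ with the function $E\rightarrow \{0,1\}$ that takes the value $1$ at $gH$ if and only if $g^{-1}\in B$. Let $o$ be the function corresponding to $A$. Then $M$ becomes the set of all functions that differ from $o$ in finitely many places, and the action is $(xv)(e)=v(x^{-1}e)$. In particular $(xo)(e)=1$ if and only if $x\in A_e$.

A function $v\in M$ selects $A_e$ if $v(e)=1$ and $A_e^*$ if $v(e)=0$, and rejects the other set. Let $V$ consist of those $v\in M$ for which no selected set is a proper subset of a rejected set. It contains the orbit $Go$. By Sageev's construction \cite{Sa,R}, $V$ is the vertex set of a cubing $X$ with set of hyperplanes $E$, and $d(u,v)$ is the number of places in which $u$ and $v$ differ. Two hyperplanes cross when the cosets cross in the sense of the Introduction. (Distinct cosets that give the same partition of $G$ count as distinct, crossing hyperplanes.) The action preserves the labels.

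An elliptic subgroup has bounded orbits in $M$, and hence in $V$. So by (C4) the elliptic subgroups are exactly those that fix a vertex of $X$.

For a coset $e$ put $X_e=\{xo\mid x\in e\}$. The hyperplane $f$ splits $X_e$ if and only if $f$ splits $e$. The next lemma is a form of Kropholler's corner argument \cite{K}. Related statements are in \cite{N} and \cite[Lemma 3.4]{P2}.

\begin{lemma}\label{close}
Suppose that $G$ is generated by $K$ and a finite set. There is an integer $\rho$ such that $d(X_e,X_f)\leq \rho$ whenever $e$ and $f$ cross and neither splits the other.
\end{lemma}

\begin{proof}
Let $G$ be generated by $K\cup S$, where $S=S^{-1}$ is finite. Choose a finite set $F$ with $A+As^{-1}\subseteq HF$ for all $s\in S$, and then a finite set $F'$ with $A+Ay^{-1}\subseteq HF'$ for all $y\in F$. Thus if $A_e$ separates $x$ from $xs$, with $s\in S$, then $x\in eF$. Similarly if $A_f$ separates $x$ from $xy$, with $y\in F$, then $x\in fF'$. Let $\rho$ be twice the maximum of $d(o,yo)$ for $y\in F\cup F'$.

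If $Y=YK$ is a subset of $G$ other than $\emptyset$ and $G$, then there are $x\in Y$ and $s\in S$ with $xs\notin Y$. We use this twice.

Let $B$ be the one of $A_e,A_e^*$ that is disjoint from the coset $f$. Let $B'$ be the one of $A_f,A_f^*$ that is disjoint from the coset $e$. Suppose first that $B\cap B'\neq \emptyset$, and choose $x\in B\cap B'$ and $s\in S$ with $xs\notin B\cap B'$. By symmetry we may assume that $xs\notin B$. Then $x=ay$ with $a\in e$ and $y\in F$. Now $a\notin B'$ and $ay\in B'$, so $a\in fF'$. Thus the vertex $ao$ of $X_e$ is within distance $\rho /2$ of $X_f$.

If $B\cap B'=\emptyset$, then $B'=B^*$, because $e$ and $f$ cross. Choose $x\in B$ and $s\in S$ with $xs\notin B$. Then $x\in eF\cap fF$, and so $xo$ is within distance $\rho /2$ of both $X_e$ and $X_f$.
\end{proof}

\subsection{Sparse Sets}

\begin{prop}\label{sparse}
If $(*)$ holds, then the action of $G$ on $X$ is tame.
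\end{prop}

\begin{proof}
The finite dimensional case has been noted already. So let $A$ be sparse with constant $t$, and let $\rho$ be as in Lemma \ref{close}. Put
$$N=2t\cdot 200^t,\qquad m=100N,\qquad C=N+25\rho .$$
Let $\sigma \subseteq \tau$ be cliques with $j=|\sigma |\geq m$. Call $f\in \tau$ {\it heavy} if it splits at least $a=\lceil j/100\rceil$ members of $\sigma$.

We count the heavy hyperplanes as in \cite{KST}. Given $t$ members of $\sigma$, at most $t-1$ other members of $\tau$ split them all, and so fewer than $2t$ members of $\tau$ do so altogether. Hence the number of heavy hyperplanes is at most
$$2t\binom{j}{t}\Big/\binom{a}{t}\ \leq\ 2t\Big( \frac{j}{a-t}\Big)^t\ \leq\ N,$$
since $a-t\geq j/200$.

Call an unordered pair of distinct members of $\sigma$ {\it bad} if one splits the other, and {\it good} otherwise. A heavy member of $\sigma$ splits at most $j$ members, and any other splits fewer than $j/100$. So there are at most $Nj+j^2/100\leq j^2/50$ bad pairs.

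Say that $f$ {\it separates} the pair $\{e,e'\}$ if $X_e$ and $X_{e'}$ lie in opposite halfspaces of $f$. Let $f\in \tau$ be disputed by $\sigma$ and not heavy. Each halfspace of $f$ contains $X_e$ for at least $j/4-j/100\geq j/5$ of the $e\in \sigma$. So $f$ separates at least $j^2/25$ pairs, of which at least $j^2/50$ are good. But there are at most $j^2/2$ good pairs, and by Lemma \ref{close} each is separated by at most $\rho$ hyperplanes. So there are at most $25\rho$ such $f$. Thus at most $C$ members of $\tau$ are disputed by $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A subgroup that preserves a finite non-empty subset of $G/H$ is conjugate to an $H$-finite subgroup. So Theorem \ref{tame} and Proposition \ref{sparse} give the result with $IV$ in place of $IM$.

Every elliptic subgroup fixes a vertex of $X$, so there is a $G$-map $\pi :M\rightarrow V$ that is the identity on $V$. The elements $v-\pi v$, for $v\in M-V$, are permuted by $G$ and form a basis of a complement to $IV$ in $IM$. Thus $IM\cong IV\oplus \Z [M-V]$. The stabiliser of $v\in M-V$ preserves the finite non-empty set on which $v$ and $\pi v$ differ. We can therefore add $IM$ to the sequence as its last term.
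\end{proof}

Infinite dimensional cubings do occur when $AH=A$. Let $P$ be the symmetric group on the positive integers, let $P_0$ be the stabiliser of the set $\{1,2\}$, and let $G=P*_{P_0}(P_0\times \Z_2)$. In the Bass--Serre tree, the edges at the vertex $v$ fixed by $P$ correspond to the pairs $\{i,j\}$. Let $A_i$ be the set of $g$ for which the path from $v$ to $gv$ begins with a pair containing $i$. Then $A=A_1$ is almost invariant over the stabiliser $H$ of $1$ in $P$, we have $AH=A$, and $G$ is finitely generated over $H$. The translates $A_1,A_2,\dots$ cross in pairs.

\section{$H$-almost Stability in Higher Dimensions}

\subsection{Bounds on the Dimension}

We recall cohomology relative to a $G$-set (see \cite{Nu}). Let $L\leq G$. An exact sequence of $RL$-modules is {\it admissible} if it splits over every elliptic subgroup of $L$. A module is {\it relatively projective} if it is a summand of a direct sum of modules induced from elliptic subgroups. Every module has an admissible resolution by relatively projective modules, and the least length of one is its {\it relative dimension}. In an admissible short exact sequence these dimensions obey the usual inequalities. The relative dimension of the trivial module $R$ is $\cd_{R,M}L$.

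This number is zero if and only if $RM\rightarrow R$ splits over $L$. A splitting gives a finite orbit in $M$, and the union of the sets in such an orbit is fixed. So it is zero exactly when $L$ is elliptic. By the Mackey formula, both restriction and induction preserve admissible sequences and relatively projective modules.

\begin{proof}[Proof of Theorem \ref{dim}]
Tensor the modules of Theorem \ref{main} with $R$. We obtain a finite filtration of $R\otimes IM$ by admissible inclusions. Each quotient is a direct sum of modules $R[G/L]$ with $L$ an $H$-finite subgroup. We also have the admissible sequence
\begin{equation}\label{aug}
0\rightarrow R\otimes IM\rightarrow RM\rightarrow R\rightarrow 0,
\end{equation}
in which $RM$ is relatively projective.

(i) Inducing a resolution from $L$ shows that $R[G/L]$ has relative dimension at most $n$. Hence so has $R\otimes IM$, and (\ref{aug}) gives $\cd_{R,M}G\leq n+1$.

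Now let $R=\Q$. If $L$ is $H$-finite, then $L\cap H$ has finite index in $L$, and so $\Q$ is a summand of $\Q [L/(L\cap H)]$. Thus $\cd_{\Q,M}L\leq \cd_{\Q,M}(L\cap H)\leq \cd_{\Q,M}H$. This gives the upper bound for $\cd_{\Q,M}G$, and restriction gives the lower one.

(ii) We may assume that the right hand side is finite. A finite subgroup of $G$ is elliptic, so it has finite dimension over $R$, and so its order is invertible in $R$. For groups with this property Serre's Theorem says that $\cd_R$ is unchanged on passing to a subgroup of finite index \cite[Section 5]{Bi}. Hence $\cd_RL\leq \cd_RH$ for every $H$-finite subgroup $L$. It follows that $R\otimes IM$ has projective dimension at most $\cd_RH$. The projective dimension of $RM$ is at most $\sup \cd_RG_B$, and the result follows from (\ref{aug}).

(iii) We use the construction of Eilenberg and Ganea \cite[VIII.7]{Br}. As $G$ is torsion free, the argument for (ii) shows that $IM$ has projective dimension at most $n$. Starting with the vertex set $M$, attach free orbits of cells of dimensions $1,\dots ,n$ so as to obtain an $(n-1)$-connected complex $Y$. The sequence
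$$0\rightarrow H_n(Y)\rightarrow C_n(Y)\rightarrow \dots \rightarrow C_1(Y)\rightarrow IM\rightarrow 0$$
is exact and the $C_i(Y)$ in it are free, so $H_n(Y)$ is projective. Its direct sum with a suitable free module is free. So, after attaching further free orbits of $n$-cells by constant maps, we may assume that $H_n(Y)$ is free. Since $n\geq 2$, the elements of a $\Z G$-basis are represented by maps of spheres. Attach a free orbit of $(n+1)$-cells along each of these. The resulting complex is simply connected and acyclic, and so it is contractible.
\end{proof}

Theorem \ref{tame} allows any number of orbits of hyperplanes, and so we also have the following.

\begin{cor}
Let $G$ act freely on a finite dimensional cubing. If every hyperplane stabiliser has cohomological dimension at most $n$, then $\cd_\Z G\leq n+1$. In particular, a connected finite dimensional non-positively curved cube complex whose hyperplanes have free fundamental groups has a fundamental group of cohomological dimension at most $2$.
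\end{cor}

\begin{proof}
Subdivide, so that labels can be chosen. The new hyperplane stabilisers are subgroups of the old ones. The group $G$ is torsion free and $\Z V$ is a free module. By Theorem \ref{tame} and Serre's Theorem, $IV$ has projective dimension at most $n$.
\end{proof}

The action of $\Z^{n+1}$ on $\mathbb{R}^{n+1}$ shows that this bound is attained.

\subsection{Groups of Type $FP$}

In this subsection $(*)$ is not assumed. We regard $M$ itself as the vertex set of a cubing, in which two functions are adjacent if they differ in one place. Every finite subset of $E$ is then a clique. Write $\hd_R$ for homological dimension. Since $\hd_R\leq \cd_R$, Theorem \ref{FP} follows from the next result. For duality groups, restrictions of this kind on $H$ go back to Kropholler and Roller \cite{KR}.

\begin{theo}
Let $G$ be of type $FP$ over $R$, with $\cd_RG=q$. If $\hd_RH\leq q-2$, then $\hd_RG_v=q$ for some $v\in M$.
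\end{theo}

\begin{proof}
Let $P_*$ be a resolution of $R$ of length $q$ by finitely generated projective right $RG$-modules. Let $D$ be the cokernel of the dual map $P_{q-1}^*\rightarrow P_q^*$. It is a left module, and it is non-zero because $P_q\rightarrow P_{q-1}$ does not split. There is a natural isomorphism $H_q(G,N)\cong \Hom_G(D,N)$. We show that $D$ is a direct sum of modules induced from the groups $G_v$.

If $L$ is $H$-finite, then $\hd_RL\leq q-2$. To see this, note that $i=\hd_RL$ is finite and $H_i(L,-)$ is left exact. Every $L$-module $N$ embeds in the module induced from its restriction to the finite index subgroup $L\cap H$, so $H_i(L,N)$ embeds in $H_i(L\cap H,N)$.

For $j=1,2$ put $W_j=R\otimes (\Z M/F_{j+1})$. From now on tensor products are over $R$, with the diagonal action. By Proposition \ref{degree}, the kernel $J$ of the augmentation $W_j\rightarrow R$ has a finite filtration whose quotients are direct sums of modules $R[G/L]$ with $L$ an $H$-finite subgroup. By Shapiro's Lemma, $H_q(G,N\otimes J)=H_{q-1}(G,N\otimes J)=0$ for every $N$. Hence the augmentation induces a bijection
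\begin{equation}\label{lift}
\Hom_G(D,N\otimes W_j)\rightarrow \Hom_G(D,N).
\end{equation}
Let $\Delta_j:D\rightarrow D\otimes W_j$ be the unique lift of the identity. By uniqueness $\Delta_2$ projects to $\Delta_1$. For $e\in E$ define an $R$-linear map $p_e=(1\otimes x_{\{e\}})\Delta_1:D\rightarrow D$. We have $gp_e=p_{ge}g$.

Consider the map $RM\rightarrow W_1\otimes W_1$ given by $v\mapsto v\otimes v$. For $|\tau |,|\tau '|\leq 1$ its composite with $x_\tau \otimes x_{\tau '}$ is $x_{\tau \cup \tau '}$, which vanishes on $F_3$. By (\ref{tri}) and Proposition \ref{degree}, no non-zero element of $W_1\otimes W_1$ is killed by all the $x_\tau \otimes x_{\tau '}$. So we obtain a $G$-map $\theta :W_2\rightarrow W_1\otimes W_1$. The two maps $(\Delta_1\otimes 1)\Delta_1$ and $(1\otimes \theta )\Delta_2$ from $D$ to $D\otimes W_1\otimes W_1$ both lift the identity. By two applications of (\ref{lift}) they are equal. Composing with $1\otimes x_{\{e\}}\otimes x_{\{f\}}$ gives
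$$p_ep_f=(1\otimes x_{\{e,f\}})\Delta_2 .$$
Thus the $p_e$ commute, and taking $f=e$ shows that they are idempotent.

For $v\in M$ let $D_v=\{\xi \in D\mid p_e\xi =v(e)\xi \text{ for all }e\in E\}$. The sum of the $D_v$ is direct, and $gD_v=D_{gv}$. Let $\xi \in D$, and write $\Delta_1\xi$ as a finite sum $\sum \xi_i\otimes v_i$ with $v_i\in M$, so that $\sum \xi_i=\xi$. All the $v_i$ agree with $o$ outside some finite set $T\subseteq E$. So $p_e\xi =o(e)\xi$ for $e\notin T$. Expanding
$$\xi =\prod_{e\in T}\big( p_e+(1-p_e)\big)\, \xi$$
expresses $\xi$ as a sum of elements of the $D_v$, where $v$ runs over the functions that agree with $o$ outside $T$. Hence $D=\bigoplus_{v\in M}D_v$, and
$$0\neq \Hom_G(D,D)\cong H_q(G,D)\cong \bigoplus H_q(G_v,D_v),$$
where the last sum is over representatives of the orbits in $M$. So some $G_v$ has homological dimension $q$.
\end{proof}

\subsection{An Example}

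The groups in Theorem \ref{example} are given by a mod $2$ version of the Magnus embedding \cite{Ma}. The almost invariant set comes from the walls in a $\Z_2$-homology cover of a graph, which were used for a different purpose in \cite{AGS}.

\begin{proof}[Proof of Theorem \ref{example}]
Let $\Gamma$ be an infinite group generated by a finite subgroup $\Phi$ and one further element $s$. Let $Y$ be the graph with vertex set $\Gamma /\Phi$ and edge set $\Gamma$, in which the edge $y$ joins $y\Phi$ to $ys\Phi$. It is connected and locally finite. Let $\Lambda$ be the group of finite sets of edges under symmetric difference, that is, the group of $1$-chains with coefficients in $\Z_2$. Form $\Lambda \rtimes \Gamma$, with product $(a,\gamma )(a',\gamma ')=(a+\gamma a',\gamma \gamma ')$.

Let $G$ be the subgroup generated by $(\{1\},s)$ and the elements $(\emptyset ,\phi )$ with $\phi \in \Phi$. Every $(a,\gamma )\in G$ satisfies
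\begin{equation}\label{path}
\partial a=\Phi +\gamma \Phi ,
\end{equation}
since this equation between $0$-chains defines a subgroup containing the generators. The group $G$ maps onto $\Gamma$, and the kernel $N$ is a subgroup of $\Lambda$, so it is locally finite. Put
$$A=\{(a,\gamma )\in G\mid 1\in a\},\qquad H=\{(a,1)\in G\mid 1\notin a\}.$$
Then $H$ is a subgroup of index at most $2$ in $N$, and $HA=A$. If $g=(a',\gamma ')\in G$, then
$$A+Ag^{-1}=\{(a,\gamma )\in G\mid \gamma^{-1}\in a'\},$$
which is a union of exactly $|a'|$ cosets of $N$. So $A$ is $H$-almost invariant and $d(o,go)\geq |a'|$.

Let $L$ be elliptic. Its orbits are bounded, so there is an integer $b$ with $|a|\leq b$ for all $(a,\gamma )\in L$. By (\ref{path}), $a$ contains the edges of a path from $\Phi$ to $\gamma \Phi$. Hence the image of $L$ in $\Gamma$ is finite. In a finite subgroup of $L\cap N$, an edge that occurs in some element occurs in exactly half of the elements. So at most $2b$ edges occur, and the subgroup has order at most $2^{2b}$. Thus $L\cap N$ is finite, and so is $L$. In particular $G$ is not elliptic, and $A$ is proper.

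The elliptic subgroups are therefore the finite ones, and $\cd_{\Q,M}G=\cd_\Q G$. Tensoring an admissible resolution with $\Q$ shows that $\cd_{\Z,M}G\geq \cd_\Q G$. An $H$-finite subgroup $L$ is countable and locally finite, so it acts on an oriented tree with finite stabilisers. The augmented chain complex of this tree splits over each finite subgroup. Hence $\cd_{R,M}L\leq 1$ for every $R$, and $\cd_\Q H\leq 1$. If (i) held over $\Z$ or $\Q$, or (ii) held over $\Q$, we would have $\cd_\Q G\leq 2$. The same would follow from the conclusion of Theorem \ref{main}, since that is all that was used to prove (i).

However $N$ is rationally acyclic. So if $\Gamma$ contains $\Z^k$, then its inverse image in $G$ has non-zero rational homology in degree $k$, and $\cd_\Q G\geq k$. For finite $k$ take $\Gamma =\Z \wr \Z_k$, with $\Phi =\Z_k$ and $s$ a generator of one copy of $\Z$. Then $k\leq \cd_\Q G\leq \cd_\Q N+\cd_\Q \Gamma \leq k+1$.

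For $k=\infty$ take $\Gamma =(\Z_2*\Z_2)\wr \Z$, and let $s$ be the shift. Let $\Phi$ be generated by the first involution in coordinate $0$ and the second involution in coordinate $1$. These commute, so $\Phi$ has order $4$. Together with $s$ they generate $\Gamma$, which contains free abelian groups of every finite rank. Thus $\cd_\Q G=\infty$.
\end{proof}

\end{document}
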